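\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\B}{\mathcal{B}}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\mx}{\mathrm{max}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The maximal injective crossed product by extension of states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buss, Echterhoff and Willett proved that, for any locally compact group, the infimum of the maximal crossed product norms over all equivariant embeddings defines the largest injective crossed product functor. We deduce this from one inequality, which needs only the extension of states and the GNS construction. The argument uses neither injective $C^*$-algebras nor completely positive maps, and it works with any crossed product functor in place of the maximal one. A short computation with positive functionals then recovers the description of the functor by $G$-injective embeddings.
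\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a locally compact group. By a \emph{morphism} of $G$-$C^*$-algebras we mean an equivariant $*$-homomorphism, and by an \emph{embedding} an injective morphism. A \emph{crossed product functor} $\rtimes_\mu$ is given by a $C^*$-norm $\|\cdot\|_\mu$ on each of the convolution algebras $C_c(G,A)$, with completion $A\rtimes_\mu G$, such that
$$
\|f\|_r\leq\|f\|_\mu\leq\|f\|_\mx\qquad\text{and}\qquad \|\phi f\|_\mu\leq\|f\|_\mu
$$
for all $f\in C_c(G,A)$ and all morphisms $\phi\colon A\to B$. Here $\phi f$ stands for $\phi\circ f$. The functor is \emph{injective} if embeddings induce injective maps on the completions, that is, if $\|\phi f\|_\mu=\|f\|_\mu$ whenever $\phi$ is an embedding. The basic example is the reduced crossed product \cite[Section 7.7]{Ped}.

Buss, Echterhoff and Willett introduced the quantity
$$
\|f\|_\inj=\inf\{\|\iota f\|_\mx : \iota\colon A\to C\text{ an embedding}\}
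$$
and proved the following \cite[Lemma 3.2, Propositions 3.4 and 3.5]{BEW}.
\begin{enumerate}
\item[(a)] This formula defines an injective crossed product functor $\rtimes_\inj$, and $\rtimes_\inj$ dominates every injective crossed product functor.
\item[(b)] The algebra $A\rtimes_\inj G$ is the closure of $C_c(G,A)$ in $B\rtimes_\mx G$ for any $G$-injective embedding $A\to B$. This covers all embeddings into $G$-injective algebras, and the explicit embedding $A\to C_{ub}(G,\B(H))$ built from a faithful representation of $A$ on $H$.
\end{enumerate}
The purpose of this note is to give a simpler proof, with no restriction on $G$ or $A$.

In \cite{BEW}, even the triangle inequality for $\|\cdot\|_\inj$ comes from (b). That proof first constructs $G$-injective algebras, using Arveson's extension theorem and an argument of Hamana \cite{Ham}. It then compares them using the functoriality of $\rtimes_\mx$ for completely positive maps, quoted from \cite[Theorem 4.9]{BEW18}. For discrete groups, Kranz and Siebenand \cite{KS} later described $\rtimes_\inj$ by means of a tensor product of Kirchberg, whose properties they also derive from Arveson's theorem and descent of completely positive maps.

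Our observation is that (a) needs none of these tools. Suppose that $\iota\colon A\to C$ is an embedding and $\phi\colon A\to B$ is a morphism. One cannot in general map $C$ and $B$ into a common algebra, $B$ faithfully, so that the two maps on $A$ agree. But one can arrange that the map through $B$ is an \emph{orthogonal summand} of the map through $C$, and passing to an orthogonal summand decreases every $C^*$-norm. The resulting inequality, Lemma~\ref{key}, gives the triangle inequality, functoriality and injectivity together.

Section~\ref{sec prelim} recalls the two classical constructions that go into this lemma: extension of representations from a subalgebra \cite[Proposition 2.10.2]{Dix}, and the passage from $\B(H)$ to $C_{ub}(G,\B(H))$, as in \cite[Lemma 2.2]{Ham} and \cite[Section 2]{BEW}. Extension of representations has long been used to amalgamate $C^*$-algebras; see \cite{Bla,ADEL}. In Section~\ref{sec main} we prove (a). The same proof shows that \emph{every} crossed product functor has a largest injective functor below it, which \cite[Remark 3.14]{BEW} obtains for correspondence functors. In Section~\ref{sec ginj} we prove (b). Completely positive maps must appear there, since they define $G$-injectivity, but we use them only to produce a positive functional. Arveson's theorem is not used anywhere.

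\section{Preliminaries on representations}\label{sec prelim}

Representations are allowed to be degenerate. The first lemma is \cite[Proposition 2.10.2]{Dix}; we recall its proof.

\begin{lemma}\label{extend}
Let $\iota\colon A\to C$ be an injective $*$-homomorphism of $C^*$-algebras, and let $\rho\colon A\to\B(H)$ be a representation. Then there are representations $\rho'\colon A\to\B(H')$ and $\sigma\colon C\to\B(H\oplus H')$ with $\sigma\iota=\rho\oplus\rho'$.
\end{lemma}

\begin{proof}
The assertion is trivial for zero representations and passes to direct sums, so we may assume that $\rho$ has a cyclic unit vector $\xi$. Extend the state $\iota(a)\mapsto\langle\rho(a)\xi,\xi\rangle$ to a state of $C$ by the Hahn--Banach theorem, and let $(\sigma,K,\eta)$ be its GNS triple. Then $\rho(a)\xi\mapsto\sigma(\iota(a))\eta$ defines an isometry $H\to K$ intertwining $\rho$ with $\sigma\iota$. Its range reduces $\sigma\iota$, and we take $H'$ to be the orthogonal complement of the range.
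\end{proof}

Let $G$ act by left translation on the $C^*$-algebra of all bounded functions $G\to\B(H)$. The functions with norm continuous orbit map form a $G$-$C^*$-algebra $C_{ub}(G,\B(H))$. If $(A,\alpha)$ is a $G$-$C^*$-algebra and $\theta\colon A\to\B(H)$ is bounded and linear, put
$$
\widetilde\theta(a)(s)=\theta(\alpha_{s^{-1}}(a))\qquad(a\in A,\ s\in G).
$$
The map $\widetilde\theta$ is bounded and equivariant, so it takes values in $C_{ub}(G,\B(H))$. It depends linearly on $\theta$, and $\widetilde{\theta\phi}=\widetilde\theta\phi$ for every morphism $\phi$ into $A$. If $\theta$ is a representation then $\widetilde\theta$ is a morphism, and it is an embedding if $\theta$ is faithful.

We shall also use the usual formula for the operations in $C_c(G,A)$,
\begin{equation}\label{conv}
(f^**h)(t)=\int_G\alpha_{s^{-1}}\big(f(s)^*h(st)\big)\,ds,
\end{equation}
where the integral is with respect to left Haar measure.

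\section{The maximal injective crossed product}\label{sec main}

\begin{definition}[{\cite[Definition 3.1]{BEW}}]
For an embedding $\iota\colon A\to C$ and $f\in C_c(G,A)$, set $\|f\|_\iota=\|\iota f\|_\mx$. Set $\|f\|_\inj=\inf_\iota\|f\|_\iota$, the infimum being over all embeddings with domain $A$.
\end{definition}

\begin{lemma}\label{key}
Let $\iota\colon A\to C$ be an embedding and $\phi\colon A\to B$ a morphism. Then there is an embedding $j\colon B\to D$ such that
$$
\|\phi f\|_j\leq\|f\|_\iota\qquad\text{for all }f\in C_c(G,A).
$$
\end{lemma}

\begin{proof}
Take a faithful representation $\pi\colon B\to\B(H)$. Lemma~\ref{extend} provides a representation $\sigma\colon C\to\B(H\oplus H')$ with $\sigma\iota=\pi\phi\oplus\rho'$. Put
$$
D=C_{ub}(G,\B(H\oplus H')),\qquad j=\widetilde{\pi\oplus0}\colon B\to D,\qquad k=\widetilde{0\oplus\rho'}\colon A\to D.
$$
Then $j$ is an embedding and $\widetilde\sigma\iota=j\phi+k$. Thus $\widetilde\sigma\iota f=x+y$, where $x=j\phi f$ and $y=kf$. Since $j(B)k(A)=0$, formula \eqref{conv} gives $x^**y=0$. Hence in $D\rtimes_\mx G$ we have $(x+y)^*(x+y)=x^*x+y^*y\geq x^*x$. As $\widetilde\sigma$ is a morphism, we conclude that
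\[
\|\phi f\|_j=\|x\|_\mx\leq\|x+y\|_\mx=\|\widetilde\sigma\iota f\|_\mx\leq\|\iota f\|_\mx=\|f\|_\iota.\qedhere
\]
\end{proof}

\begin{theorem}\label{main}
The norms $\|\cdot\|_\inj$ define an injective crossed product functor, which dominates every injective crossed product functor.
\end{theorem}

\begin{proof}
\emph{Bounds and maximality.} The identity embedding gives $\|f\|_\inj\leq\|f\|_\mx$. If $\rtimes_\nu$ is injective, then $\|f\|_\nu=\|\iota f\|_\nu\leq\|f\|_\iota$ for every embedding $\iota$, so $\|f\|_\nu\leq\|f\|_\inj$. In particular $\|f\|_r\leq\|f\|_\inj$.

\emph{The norm axioms.} Apply Lemma~\ref{key} to two embeddings $\iota$ and $\phi$ of $A$. The embedding $j\phi$ satisfies $\|\cdot\|_{j\phi}\leq\|\cdot\|_\iota$ by the lemma, and $\|\cdot\|_{j\phi}\leq\|\cdot\|_\phi$ because $j$ is a morphism. So the $C^*$-norms $\|\cdot\|_\iota$ are directed downwards. Their infimum is therefore their pointwise limit, and hence a $C^*$-seminorm. It is a norm because it dominates $\|\cdot\|_r$.

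\emph{Functoriality.} Let $\phi\colon A\to B$ be a morphism. For each embedding $\iota$ of $A$, Lemma~\ref{key} gives $\|\phi f\|_\inj\leq\|\phi f\|_j\leq\|f\|_\iota$. Thus $\|\phi f\|_\inj\leq\|f\|_\inj$.

\emph{Injectivity.} If $\phi$ is an embedding, then so is $j\phi$ for each embedding $j$ of $B$. Thus $\|f\|_\inj\leq\inf_j\|f\|_{j\phi}=\|\phi f\|_\inj$, and equality holds by the previous step.
\end{proof}

\begin{remark}\label{general}
These proofs use nothing about $\rtimes_\mx$ except that it is a crossed product functor. Replacing $\mx$ by $\mu$ throughout, we find that for any crossed product functor $\rtimes_\mu$ the formula $\|f\|_{\inj(\mu)}=\inf_\iota\|\iota f\|_\mu$ defines the largest injective crossed product functor dominated by $\rtimes_\mu$.
\end{remark}

\section{Connections with $G$-injectivity}\label{sec ginj}

It remains to show where the infimum is attained. We abbreviate `contractive completely positive' to ccp.

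\begin{definition}[{\cite[Definition 2.1]{BEW}}]
An embedding $\kappa\colon A\to B$ is \emph{$G$-injective} if for each embedding $\iota\colon A\to C$ there is an equivariant ccp map $\psi\colon C\to B$ with $\psi\iota=\kappa$.
\end{definition}

Every embedding into a $G$-injective algebra has this property, by the definition of such algebras. Explicit examples come straight from Lemma~\ref{extend}.

\begin{lemma}\label{example}
If $\pi\colon A\to\B(H)$ is a faithful representation, then the embedding $\widetilde\pi\colon A\to C_{ub}(G,\B(H))$ is $G$-injective.
\end{lemma}

\begin{proof}
Given $\iota\colon A\to C$, choose $\sigma$ with $\sigma\iota=\pi\oplus\rho'$, and let $\theta\colon C\to\B(H)$ be the compression of $\sigma$ to $H$. Then $\widetilde\theta$ is equivariant, it is ccp because it is so at each point of $G$, and $\widetilde\theta\iota=\widetilde\pi$.
\end{proof}

For the next proof, recall that $C\rtimes_\mx G$ is the enveloping $C^*$-algebra of the Banach $*$-algebra $L^1(G,C)$, which has a contractive approximate unit. By the GNS construction, a continuous positive functional on such an algebra extends to a positive functional of the same norm on the enveloping $C^*$-algebra \cite[Proposition 2.7.5]{Dix}. The computation below is the standard one relating positive functionals on crossed products to positive definite functions; compare \cite[Section 7.6]{Ped}.

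\begin{proposition}\label{attained}
If $\kappa\colon A\to B$ is a $G$-injective embedding, then $\|\cdot\|_\inj=\|\cdot\|_\kappa$. Thus $A\rtimes_\inj G$ is the closure of $C_c(G,A)$ in $B\rtimes_\mx G$.
\end{proposition}

\begin{proof}
Let $\iota\colon A\to C$ be an embedding, and choose an equivariant ccp map $\psi$ with $\psi\iota=\kappa$. Given a covariant representation $(\rho,u)$ of $(B,G)$ and a unit vector $\xi$, define a functional of norm at most one on $L^1(G,C)$ by
$$
\omega(h)=\int_G\big\langle\rho\psi(h(t))u_t\xi,\xi\big\rangle\,dt.
$$
For $h\in C_c(G,C)$, formula \eqref{conv}, equivariance of $\psi$ and the substitution $t\mapsto s^{-1}t$ give
$$
\omega(h^**h)=\int_G\int_G\big\langle\rho\psi\big(h(s)^*h(t)\big)u_t\xi,u_s\xi\big\rangle\,dt\,ds.
$$
The integrand $F(s,t)$ is continuous with compact support, so the integral is a limit of Riemann sums $\sum_{i,l}m_im_lF(s_i,s_l)$ with $m_i\geq0$. These sums are nonnegative because $\rho\psi$ is completely positive. Hence $\omega$ is positive, and so it extends to a functional of norm at most one on $C\rtimes_\mx G$. For $f\in C_c(G,A)$, the identity $\psi\iota=\kappa$ now yields
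$$
\|(\rho\rtimes u)(\kappa f)\xi\|^2=\omega\big(\iota(f^**f)\big)\leq\|f\|_\iota^2.
$$
Taking the supremum over $(\rho,u)$ and $\xi$ gives $\|f\|_\kappa\leq\|f\|_\iota$. So the infimum defining $\|f\|_\inj$ is attained at $\kappa$.
\end{proof}

Lemma~\ref{example} and Proposition~\ref{attained} prove (b). Taking $\kappa$ to be the identity also shows that $A\rtimes_\inj G=A\rtimes_\mx G$ when $A$ is $G$-injective.

\begin{remark}
Unlike Theorem~\ref{main}, Proposition~\ref{attained} does not hold for all crossed product functors, so Remark~\ref{general} cannot be obtained by way of (b). To see this, let $G$ be a discrete group with $\ell^\infty(G)\rtimes_\mx G\neq\ell^\infty(G)\rtimes_rG$; such groups exist by \cite[Corollary 4.6 and Lemma 4.7]{BEW}. As in a construction of \cite{BEW18}, define a crossed product functor by letting $\|f\|_\mu$ be the supremum of $\|f\|_r$ and the numbers $\|\theta f\|_\mx$, for all morphisms $\theta\colon A\to\ell^\infty(G)$. Every $A$ embeds in $M_2(A)$, which has no nonzero morphism to $\ell^\infty(G)$. Hence $\rtimes_{\inj(\mu)}=\rtimes_r$. On the other hand, the identity map of $\ell^\infty(G)$ is $G$-injective \cite[Proposition 2.2]{BEW}, and the $\mu$-norm on $C_c(G,\ell^\infty(G))$ is the maximal one.
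\end{remark}

\end{document}
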